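\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\title{Identifying Information from Expected Agreement:\\ An Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bayesian experts report (a) what they believe about a state and (b) what they expect their peers to believe. \cite{Libgober} proved that, under a rank condition, these reports identify the experts' information structure and, generically, their common prior. His proof combines regression with the Perron--Frobenius theorem. I give a half-page proof that uses neither and quotes no other result. It writes Bayes' rule for two candidate environments and compares signs. The argument also proves more: the rank condition is unnecessary, states may outnumber signals, and all that is needed from (b) is the share of peers each expert expects to agree with her.
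\end{abstract}

\section{Introduction}

Suppose many physicians examine the same patient. They start from a common prior over diagnoses, and each sees an independent result of the same test. An analyst knows neither the prior nor the properties of the test, and can question the physicians only after they have seen their results. She asks each of them how likely the diagnoses are, and what opinions their colleagues are likely to hold. Do the answers determine the prior and the test?

The main theorem of \citet[Theorem 1]{Libgober} says that they typically do. If the matrix of posteriors has full column rank, then the test, a Blackwell experiment, is identified. The prior is identified too under an irreducibility condition, and that condition is generic. The proof obtains the experiment by regression, builds a stochastic matrix from it, and characterizes the prior as the Perron eigenvector of that matrix.

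This paper derives both identification claims from one observation. Take two environments that produce the same posteriors. Passing from the first to the second multiplies the ex-ante probability of each state by some factor, and likewise for each signal. By Bayes' rule, a signal that is possible in a state becomes more likely in that state exactly when the signal's factor exceeds the state's. Applying this to a state with the largest factor, among those where the experiments differ, shows that they differ nowhere. Applying it again shows that states sharing a signal have equal factors, which identifies the prior.

The proof involves no matrix inversion and no eigenvectors, and zero probabilities need no separate treatment. It also uses very little of the data. Besides her posterior, an expert need only report one number: the fraction of the population she expects to be of her own type. To my knowledge, the sufficiency of this number has not been noted before. Examining an extreme ratio is an old device, however, and so is the step that identifies the prior. Section \ref{sect:lit} gives their sources.

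\section{Preliminaries} \label{sect:model}

I use the model and terminology of \cite{Libgober}, who builds on \cite{PSM2017}. The set of states $\Theta$ and the set of signals (or \emph{belief types}) $S$ are finite. An \emph{informational environment} $(\I,p)$ consists of an experiment $\I:\Theta\to\Delta(S)$ and a prior $p\in\Delta(\Theta)$. Signal $s$ has probability $\I(\theta)[s]$ in state $\theta$, and ex-ante probability $\Prob[s]=\sum_\theta p(\theta)\I(\theta)[s]$. Viewed as a matrix, $\I$ has one row for each state.

\begin{defn}
The environment $(\I,p)$ \emph{generates} the state belief matrix $B=(b_{s,\theta})$ and the hypothetical belief matrix $Q=(q_{s,t})$ if every $\Prob[s]$ is positive and
\begin{align}
b_{s,\theta}&=\frac{p(\theta)\,\I(\theta)[s]}{\Prob[s]}, \label{eq:bayes}\\
q_{s,t}&=\sum_{\theta} b_{s,\theta}\,\I(\theta)[t]. \label{eq:total}
\end{align}
An object is \emph{identified} by given data if it is the same in all environments that generate those data.
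\end{defn}

\noindent Thus $q_{s,t}$ is the share of type $t$ that type $s$ expects to find in the population. I call the diagonal entry $q_{s,s}$ the \emph{expected agreement} of type $s$.

\begin{example} \label{ex:main}
There are three equally likely states and two signals. Signal $s_1$ has probabilities $3/4$, $1/2$ and $1/4$ in the three states. Then
\[
B=\begin{pmatrix}1/2&1/3&1/6\\ 1/6&1/3&1/2\end{pmatrix},\qquad
Q=\begin{pmatrix}7/12&5/12\\ 5/12&7/12\end{pmatrix},
\]
so each type expects $7/12$ of the population to agree with her.
\end{example}

\subsection{Discussion}

Libgober makes two standing assumptions: $B$ has no zero column, and $B$ has full rank. I keep only the first. By (\ref{eq:bayes}), it gives every environment that generates $B$ a prior with full support. In all such environments, therefore, $\I(\theta)[s]>0$ if and only if $b_{s,\theta}>0$. When this holds, I say that $\theta$ \emph{sends} $s$.

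Call two states \emph{linked} if they send a common signal. The $(\theta,\omega)$ entry of $\I B$ is $\sum_s \I(\theta)[s]\,b_{s,\omega}$, which is positive exactly when $\theta$ and $\omega$ are linked. So, by the definition of irreducibility, $\I B$ is irreducible exactly when any two states are joined by a chain of links.

\section{Identifying Information from Expected Agreement} \label{sect:main}

\begin{theorem} \label{thm:main}
Let $(\I,p)$ generate $B$ and $Q$, where $B$ has no zero column.
\begin{enumerate}
\item[(i)] The experiment $\I$ is identified by $B$ and the diagonal of $Q$.
\item[(ii)] If $\I B$ is irreducible, the same data identify $p$.
\item[(iii)] Irreducibility is generic: the experiments for which it fails lie in a finite union of lower-dimensional faces of $\Delta(S)^{\Theta}$.
\end{enumerate}
\end{theorem}

\noindent Theorem 1 of \cite{Libgober} is the case where $|\Theta|\le|S|$, the matrix $B$ has full rank, and all of $Q$ is observed.\footnote{Libgober describes the exceptional experiments as lying in a lower-dimensional subspace. This has to be read as a finite union of such subspaces, which is also what his proof gives; see Appendix \ref{app:generic}.}

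The full proof is in Appendix \ref{app:proofs}, and it is hardly longer than the following description. Suppose we alter the environment while keeping the reports fixed. Among the states whose signal distribution changes, take one whose prior probability is multiplied by the largest factor. That state now sends some signal more often. The expected agreement of that signal has not moved, so a second state must send it less often. The posterior odds between the two states after that signal have not moved either. Hence the prior of the second state was multiplied by a still larger factor, which is impossible.

So the experiment has not changed. But then unchanged posterior odds between two linked states mean unchanged prior odds, and chains of links carry this conclusion to all pairs of states.

\subsection{What Is Identified Without Irreducibility?}

Chains of links partition $\Theta$ into classes. The proof of Theorem \ref{thm:main} shows that if $p'$ is another prior consistent with the data, then $p'/p$ is constant on each class. Explicitly, when $\theta$ and $\omega$ both send $s$, equation (\ref{eq:bayes}) gives
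\[
\frac{p(\omega)}{p(\theta)}=\frac{b_{s,\omega}\,\I(\theta)[s]}{b_{s,\theta}\,\I(\omega)[s]}.
\]
Conversely, let $p'$ be any full-support prior with $p'/p$ constant on each class. The states sending a given signal lie in one class, so the constant cancels in (\ref{eq:bayes}). Hence $(\I,p')$ generates the same $B$ and, by (\ref{eq:total}), the same $Q$. The data thus determine the prior within each class and leave the weights of the classes free, as \citet[Appendix B.2]{Libgober} observes. In particular, irreducibility is necessary in part (ii).

\subsection{Asking a Single Expert}

The diagonal enters the proof only as an average of the numbers $\I(\theta)[s]$ with known weights, positive on every state that sends $s$. Other such averages serve equally well.

\begin{prop} \label{prop:row}
Suppose some type $t$ has $b_{t,\theta}>0$ for all $\theta$. Then parts (i) and (ii) of Theorem \ref{thm:main} hold with row $t$ of $Q$ in place of the diagonal.
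\end{prop}

\noindent Once the possible posteriors are known, it is therefore enough to elicit the hypothetical beliefs of one expert who has not ruled out any state.

\section{The $|\Theta|>|S|$ Case}

With more states than signals, the linear system $Q=B\I$ does not determine $\I$. In Example \ref{ex:main}, the vector $(1,-2,1)^T$ lies in the null space of $B$. Moving a small multiple of it from one column of $\I$ to the other gives a different experiment that solves the same system.

Theorem \ref{thm:main} applies nonetheless, because these other solutions are incompatible with Bayes' rule. To see this directly, take any environment that generates the matrix $B$ of the example, and let $z=\Prob[s_1]/\Prob[s_2]$. By (\ref{eq:bayes}), the probabilities of $s_1$ in the three states are
\[
\frac{3z}{3z+1},\qquad \frac{z}{z+1},\qquad \frac{z}{z+3}.
\]
All three are strictly increasing in $z$, and hence so is $q_{s_1,s_1}$. The report $q_{s_1,s_1}=7/12$ forces $z=1$, which gives back the original experiment and the uniform prior.

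\section{Comparison to the Regression and Signal Priors Approaches}

The regression proof of \cite{Libgober} inverts $B^TB$ to solve $Q=B\I$. It then derives an eigenvector equation for $p$ from the martingale property, checks that the matrix in that equation is stochastic, and invokes Perron--Frobenius. The first of these steps is already short. When $B$ has full column rank and all of $Q$ is observed, it can be put in one line, since $B(\I'-\I)=0$ implies $\I'=\I$. A reader who wants only the original statement may substitute this line for the proof of (i), and the proof of (ii) then replaces all the remaining steps. Proving (i) by comparing signs takes a few sentences instead of one, and removes linear algebra and the rank condition altogether.

The signal priors approach of \cite{PSM2013,PSM2017} and \cite{PM2022}, described in \citet[Section 5]{Libgober}, first recovers $\Prob[\cdot]$ as the stationary distribution of $Q$ and then applies Bayes' rule. It needs no rank condition, so identification with more states than signals is not itself new. But it too relies on uniqueness of a stationary distribution, and to reach (i) when $Q$ is reducible it must first split $Q$ into irreducible blocks. When $Q$ is positive, the eigenvector can be avoided by reading off $\Prob[s]/\Prob[t]=q_{t,s}/q_{s,t}$, as in the supplement to \cite{PSM2017}. Both versions use the off-diagonal entries of $Q$, which the present proof never looks at.

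These approaches have advantages of their own. They give the experiment by explicit linear computations, whereas (i) is a uniqueness statement. Regression also recovers a column of $\I$ from the matching column of $Q$ alone, and it does so without using the common prior.

\section{Related Literature} \label{sect:lit}

\subsection{Crowd Wisdom and Higher-Order Beliefs}

The closest papers are those compared in the previous section. The view of a common prior as a stationary distribution goes back to \cite{Samet}. \cite{CMP} recover the true state by asking $|\Theta|$ agents with linearly independent posteriors to predict the average belief. They allow correlated signals and misspecified predictions. Proposition \ref{prop:row} needs a prediction from only one agent, but that prediction is more detailed and the model must hold exactly.

\subsection{Matrix Scaling}

Equation (\ref{eq:bayes}) says that $\I$ is obtained from $B^T$ by rescaling rows and columns. \cite{Sinkhorn64,Sinkhorn67} showed that a rescaling of a positive matrix is determined by its row and column sums; \cite{Idel} surveys the subject. Comparing two rescalings at an extreme scale factor is a familiar way to prove such results, and I borrow the idea. Indeed, Proposition \ref{prop:row} is an instance of uniqueness in matrix scaling, since the matrix with entries $b_{t,\theta}\I(\theta)[s]$ has row sums $b_{t,\theta}$ and column sums $q_{t,s}$. In Theorem \ref{thm:main} the weights change from one column to the next. The point of the proof is that a comparison of signs is unaffected by this.

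\subsection{Compatible Conditional Distributions}

Once $\I$ is known, recovering $p$ amounts to recovering a joint distribution from its two conditionals. This problem is studied by \cite{AP}, and \cite{Song} characterize uniqueness in the finite case by an irreducibility condition. The proof of (ii) is the usual ratio argument for that problem, written out in full. The proof of (iii) is essentially Libgober's remark that positive matrices are irreducible.

\section{Conclusion}

Bayes' rule leaves the experiment undetermined only up to one factor for each state and one for each signal. Expected agreement removes this freedom from the experiment, and shared signals remove it from the prior. The argument treats the reports as exact. It remains to be seen how much precision an analyst with noisy reports gives up by eliciting only the diagonal of $Q$.

\appendix

\section{Proofs of the Main Results} \label{app:proofs}

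\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\I',p')$, with signal probabilities $\Prob'$, generate the same $B$ and the same diagonal of $Q$. Define the positive numbers $c(\theta)=p'(\theta)/p(\theta)$ and $r(s)=\Prob'[s]/\Prob[s]$. If $\theta$ does not send $s$, then $\I'(\theta)[s]=\I(\theta)[s]=0$. If it does, dividing the two versions of (\ref{eq:bayes}) gives
\begin{equation} \label{eq:key}
\frac{\I'(\theta)[s]}{\I(\theta)[s]}=\frac{r(s)}{c(\theta)}.
\end{equation}

\noindent (i) Suppose $\I'\neq\I$. Among the states with $\I'(\theta)\neq\I(\theta)$, choose $\theta$ to maximize $c(\theta)$. Both distributions sum to one, so $\I'(\theta)[s]>\I(\theta)[s]$ for some $s$; in particular, $b_{s,\theta}>0$. Since the environments agree on $q_{s,s}$,
\begin{equation} \label{eq:diag}
\sum_{\omega\in\Theta} b_{s,\omega}\bigl(\I'(\omega)[s]-\I(\omega)[s]\bigr)=0.
\end{equation}
The term for $\theta$ is positive, so $\I'(\omega)[s]<\I(\omega)[s]$ for some $\omega$. By (\ref{eq:key}), $c(\theta)<r(s)<c(\omega)$, contradicting the choice of $\theta$.

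\medskip
\noindent (ii) Since $\I'=\I$, equation (\ref{eq:key}) says that $c(\theta)=r(s)$ whenever $\theta$ sends $s$. Linked states therefore have the same value of $c$, and by irreducibility $c$ is constant. Both priors sum to one, so $p'=p$.

\medskip
\noindent (iii) Fix a signal $s$. If every state sends $s$, then all states are linked and $\I B$ is irreducible. So every experiment for which irreducibility fails lies in one of the $|\Theta|$ proper faces $\{\I:\I(\theta)[s]=0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:row}]
The two environments now agree on $q_{t,s}$ for every $s$, so (\ref{eq:diag}) holds with $b_{t,\omega}$ in place of $b_{s,\omega}$. The term for $\theta$ is still positive, because $b_{t,\theta}>0$. No other step uses $Q$.
\end{proof}

\section{Additional Results and Discussion}

Nothing in this appendix is needed for Theorem \ref{thm:main}.

\subsection{The Regression and Eigenvector Formulas}

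Libgober accompanies his theorem with two formulas, which I derive for completeness. First, (\ref{eq:total}) reads $Q=B\I$. If $B$ has full column rank, multiplying by its left inverse gives $\I=(B^TB)^{-1}B^TQ$.

Second, if $K=\I B$ is irreducible, then the row vectors $x$ with $xK=x$ are exactly the multiples of $p$. This follows from the textbook maximum principle (see \citealp[Chapter 1]{LP}), which here runs as follows. The rows of $K$ are probability vectors, and by (\ref{eq:bayes}),
\[
p(\theta)K_{\theta,\omega}=\sum_s\Prob[s]\,b_{s,\theta}\,b_{s,\omega}=p(\omega)K_{\omega,\theta}.
\]
Writing $f=x/p$, the equation $xK=x$ is therefore equivalent to $f(\theta)=\sum_\omega K_{\theta,\omega}f(\omega)$ for all $\theta$. Every constant $f$ satisfies this. Conversely, if $f$ satisfies it, then any state linked to a maximizer of $f$ is also a maximizer, so $f$ is constant.

\subsection{The Meaning of Genericity} \label{app:generic}

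The finite union in part (iii) cannot be replaced by a single lower-dimensional affine subspace, even under the full rank assumption. Let $|\Theta|=|S|=3$ and take a uniform prior. Consider experiments in which one state sends one signal with certainty, while the other two states send the other two signals according to an invertible stochastic matrix. For each of these, $B$ has full rank and $\I B$ is reducible.

An affine subspace that contains these experiments contains their limits, and hence every nonconstant deterministic experiment. It then contains the constant ones too. Indeed, if $\I_{ijk}$ is the experiment in which the three states send $s_i$, $s_j$ and $s_k$, then $\I_{111}=\I_{211}+\I_{121}-\I_{221}$, and similarly for the other signals. Every experiment is a convex combination of deterministic ones, so the subspace contains all of $\Delta(S)^\Theta$.

\end{document}
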